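\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{question}{Question}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\epsilon}

\title{A Short Proof That Greedy Euclidean Spanners Are Light}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The greedy algorithm is the standard way to build a light Euclidean spanner. Le and Solomon (FOCS'19) proved that the greedy $(1+\eps)$-spanner of any point set in $\mathbb R^d$ has lightness $O(\eps^{-d}\log\frac1\eps)$, which is optimal up to the logarithm. Their analysis is long. It passes credits and debts up a hierarchy of clusters of five types.

We prove the same bound in about three pages, from first principles and without clusters. The proof maintains one tree, initially the minimum spanning tree. At each scale we trim the tree and exchange some of its segments for spanner edges. The tree then loses weight at least $\Omega(\eps^d)$ times the weight of the non-MST spanner edges of that scale, and these losses telescope.
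\end{abstract}

\section{Introduction}

\subsection{Background and motivation}

\paragraph{Light spanners.}
A \emph{$(1+\eps)$-spanner} of a finite set $P\subset\mathbb R^d$ is a graph on $P$, with Euclidean edge lengths, in which any two points $u,v$ are joined by a path of length at most $(1+\eps)|uv|$. Its \emph{lightness} is its total weight divided by the weight of a minimum spanning tree (MST) of $P$.

The greedy spanner of Alth\"ofer et al.~\cite{ADDJS} was shown to have constant lightness by Das, Heffernan and Narasimhan~\cite{DHN} (SoCG'93) for $d=3$, and by Das, Narasimhan and Salowe~\cite{DNS} (SODA'95) for every fixed $d$. The book of Narasimhan and Smid~\cite{NS} spends a chapter on the bound $O(\eps^{-2d})$. Following work of Gottlieb~\cite{Got} and of Chechik and Wulff-Nilsen~\cite{CW}, Borradaile, Le and Wulff-Nilsen~\cite{BLW} (SODA'19) gave a clustering proof of the bound $\eps^{-O(d)}$ that covers doubling metrics. Le and Solomon~\cite{LS} (FOCS'19) refined this clustering and found the right exponent: the lightness is $O(\eps^{-d}\log\frac1\eps)$, and $\Omega(\eps^{-d})$ can be unavoidable.

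\paragraph{Later proofs.}
The unified framework of Le and Solomon~\cite{LS23} (STOC'23) recasts credits as a potential function and applies to many graph classes, but it still rests on an elaborate cluster hierarchy. Bodwin~\cite{Bod} gave a cluster-free analysis for general graphs, where the lightness bound grows with the number of vertices. Recent geometric work~\cite{BCF,BMS} quotes the bounds of~\cite{BLW,LS} without reproving them. We know of no earlier answer to the following question, even in the plane.

\begin{question}\label{q}
Is there a short, direct proof that the greedy spanner has lightness $O(\eps^{-d}\log\frac1\eps)$?
\end{question}

\subsection{Our contribution}

Fix $d\ge2$; constants in asymptotic notation may depend on $d$. We answer Question~\ref{q} with a new proof of the main upper bound of Le and Solomon~\cite[Theorem~1.2]{LS}.

\begin{theorem}\label{thm:ub}
For every finite $P\subset\mathbb R^d$ and every $0<\eps<1$, the lightness of the greedy $(1+\eps)$-spanner of $P$ is $O(\eps^{-d}\log\frac2\eps)$.
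\end{theorem}

For completeness we also verify their lower bound~\cite[Theorem~1.1]{LS}. That bound was already easy, and we claim no novelty for it.

\begin{theorem}\label{thm:lb}
Let $0<\eps\le\frac15$, and let $n\ge2$ satisfy $n=\Omega(\eps^{1-d})$. On some $n$-point set in $\mathbb R^d$, all $(1+\eps)$-spanners have $\Omega(n\eps^{1-d})$ edges and lightness $\Omega(\eps^{-d})$.
\end{theorem}

\noindent\textbf{Remark.} Lemma~\ref{lm:degree} below also gives the classical degree bound $O(\eps^{1-d})$. Thus the optimality of the greedy spanner, in size and (up to the logarithm) in lightness, is proved here in full. We do not treat the separate results of~\cite{LS} on Steiner spanners.

\subsection{Proof overview and comparison with prior work}

Consider the spanner edges of length about $r$, and suppose that a tree $T$ passes within $\eps r/50$ of every input point. We shorten $T$ in two ways, while keeping it within $O(r)$ of every input point.

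First we \emph{trim} $T$ by $4r$ from its leaves. The weight removed pays for every edge except those with both ends close to long unbranched stretches of the trimmed tree. Any such edge can be \emph{exchanged} into the tree: add it, and delete an unbranched segment of the cycle it closes. If the exchange saves weight $g$, it obstructs only $O(\eps^{-d}g/r)$ exchanges of equal or smaller saving. So performing the exchanges greedily, best first, pays for all the remaining edges.

Several ingredients come from earlier work. Splitting the scales into $O(\log\frac1\eps)$ classes, and paying for each class from a single budget proportional to the MST weight, follows~\cite{CW,BLW,LS}; the view of this budget as a potential is from~\cite{LS23}. Charging an edge to the length saved when it replaces a path goes back to the planar analysis of~\cite{ADDJS} and to the leapfrog theorem~\cite{DNS,NS}. Lemma~\ref{lm:degree} is the cone argument of~\cite{LS}, a relative of the gap property of~\cite{CDNS}. Claim~\ref{clm:count} adapts an observation from the analysis of Type-IV clusters in~\cite{LS}: edges that leave a path at the same place and rejoin it save well-separated amounts.

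The new point is to use the weight of an actual tree as the potential, and to discard whatever is trimmed or exchanged away. In~\cite{LS}, leaves require a system of debts, and branching nodes require a delicate tree-clustering lemma. Here trimming pays for the leaves, and hence for the branching points, which are fewer. Their Type-II and Type-IV clusters become a single exchange step, and high-degree nodes need no separate treatment.

\section{Preliminaries}

We write $|e|$ for the length of an edge $e$, $w(\cdot)$ for total length, and $d_H$ for distance in a graph $H$.

The \emph{greedy spanner} $G$ is built by scanning the pairs $u,v\in P$ in nondecreasing order of $|uv|$. The edge $uv$ is added if the current distance between $u$ and $v$ exceeds $(1+\eps)|uv|$, and is skipped if it is smaller. Ties, both in the order and in this test, may be resolved arbitrarily. Whenever Kruskal's algorithm, run in the same order, takes an edge, its endpoints are still disconnected in the spanner. Hence $G$ contains an MST, which we denote by $M$.

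We regard each edge of $G$ as a continuous segment, with different edges meeting only at common endpoints. A \emph{point} of $G$ may lie inside an edge, and a \emph{subgraph} or \emph{tree} in $G$ means one in some finite subdivision of $G$. A single point counts as a tree.

\section{The lower bound}

This section proves Theorem~\ref{thm:lb} and is not used later. We use the known example of parallel grids; see~\cite{LS,Tot}.

Let $\Gamma\subset\mathbb R^{d-1}$ be the largest cubical grid of spacing $5\eps$ that has diameter at most $1$ and at most $n/2$ points. It has $m=\Theta(\eps^{1-d})$ points. Let $P$ consist of the first $n$ points of $\{1,2,\dots\}\times\Gamma$ in lexicographic order. Then $P$ has $q=\lfloor n/m\rfloor\ge2$ full layers, and its MST has weight at most $5\eps n+q=O(\eps n)$.

Take $x$ in one layer and $y$ in the next. Then $1\le|xy|\le\sqrt2$, and $y-x$ makes an angle of at most $\pi/4$ with the first axis. Let $z$ be a third point of $P$. By symmetry assume that its layer is no later than that of $x$, so that $\angle zxy\ge\pi/4$. Projecting onto the line $xy$ gives
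\[
|xz|+|zy|\ \ge\ |xy|+\bigl(1-\tfrac1{\sqrt2}\bigr)|xz|\ >\ |xy|+\sqrt2\,\eps\ \ge\ (1+\eps)|xy|,
\]
where we used $|xz|\ge5\eps$. So every $(1+\eps)$-spanner contains $xy$. This forces $(q-1)m^2=\Omega(n\eps^{1-d})$ edges of length at least $1$, and both bounds follow. \qed

\section{The upper bound for the greedy spanner}

\subsection{Two facts about the greedy spanner}

\begin{fact}\label{fact:detour}
A walk in $G$ that joins the endpoints of an edge $e$ and avoids $e$ has length at least $(1+\eps)|e|$.
\end{fact}
\begin{proof}
We may assume that the walk is a simple path $Q$. Let $f$ be the edge of the cycle $Q\cup\{e\}$ that was added last, so $|f|\ge|e|$. The rest of the cycle was present when $f$ was added. Hence $w(Q)\ge w(Q)+|e|-|f|\ge(1+\eps)|f|\ge(1+\eps)|e|$.
\end{proof}

\begin{lemma}\label{lm:degree}
There is $D=O(\eps^{1-d})$ such that, for every $r>0$ and every $X\subseteq P$ of diameter at most $\eps r/8$, at most $D$ edges of $G$ of length at least $r$ have an endpoint in $X$.
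\end{lemma}
\begin{proof}
Cover the unit sphere by $D=O(\eps^{1-d})$ sets of diameter at most $\eps/4$. If the bound fails, there are two such edges $uv$ and $u'v'$, with $u,u'\in X$, whose unit direction vectors $\omega,\omega'$ lie in the same set. Say $u'v'$ was added later, and let $\ell=|uv|\le\ell'=|u'v'|$. From $v'-v=(u'-u)+\ell(\omega'-\omega)+(\ell'-\ell)\omega'$ we get
\[
|uu'|+|vv'|\ \le\ 2|uu'|+\eps\ell/4+\ell'-\ell\ \le\ \ell'-\ell+\eps\ell/2\ <\ \ell'.
\]
So the pairs $u,u'$ and $v,v'$ already had paths of stretch at most $1+\eps$ when $u'v'$ was scanned. With the edge $uv$, these form a walk from $u'$ to $v'$ of length at most
\[
\ell+(1+\eps)(\ell'-\ell+\eps\ell/2)\ =\ (1+\eps)\ell'-\eps(1-\eps)\ell/2\ <\ (1+\eps)\ell'.
\]
Thus $u'v'$ would have been skipped, a contradiction.
\end{proof}

Since $d\ge2$, we may assume that $D\ge100/\eps$.

\subsection{Backbones: a proof of Theorem~\ref{thm:ub}}

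Let $G_\rho$ consist of $M$ and all edges of $G$ of length at most $\rho$. Let $F_r$ be the set of edges of $G$ outside $M$ with length in $[r,2r)$.

\begin{definition}[Backbone]
A \emph{$\rho$-backbone} is a tree $T$ in $G_\rho$ such that every point of $P$ is within distance $\rho$ of $T$ in $G_\rho$.
\end{definition}

The tree $M$ is a $\rho$-backbone for every $\rho>0$, and a $\rho$-backbone is a $\rho'$-backbone for every $\rho'\ge\rho$.

\begin{lemma}[Shortening]\label{lm:short}
For every $r>0$ and every $(\eps r/50)$-backbone $T$, there is a $9r$-backbone $T'$ with
\[
w(F_r)\ \le\ \frac{3400D}{\eps}\,\bigl(w(T)-w(T')\bigr).
\]
\end{lemma}

We first deduce the theorem from this lemma.

\begin{proof}[Proof of Theorem~\ref{thm:ub}]
Let $k=\lceil\log_2(450/\eps)\rceil$. Fix a residue modulo $k$, and list in increasing order the scales $r=2^i$ such that the integer $i$ has this residue and $F_r\ne\emptyset$. Consecutive scales $r<r'$ in the list satisfy $9r\le\eps r'/50$. So we can start from $M$ and apply Lemma~\ref{lm:short} at each scale in turn, using each output tree as the next input. The inequalities telescope, and these sets $F_r$ have total weight at most $(3400D/\eps)\,w(M)$. Summing over the $k$ residues,
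\[
w(G)\ \le\ \Bigl(1+\frac{3400Dk}{\eps}\Bigr)w(M)\ =\ O\Bigl(\eps^{-d}\log\frac2\eps\Bigr)w(M).\qedhere
\]
\end{proof}

\subsection{Shortening a backbone: a proof of Lemma~\ref{lm:short}}

Rescale so that $r=1$, and put $F=F_1$ and $\delta=\eps/50$. Then $T$ is a $\delta$-backbone, $G_\delta$ contains no edge of $F$, and $D\ge2/\delta$. Since $6\delta\le\eps/8$, Fact~\ref{fact:detour} and Lemma~\ref{lm:degree} give:
\begin{itemize}
\item[(P1)] A walk in $G$ that joins the endpoints of $e\in F$ and avoids $e$ has length at least $|e|+50\delta$.
\item[(P2)] For each point $x$ of $G$, at most $D$ edges of $F$ have an endpoint within distance $3\delta$ of $x$ in $G$.
\end{itemize}

\paragraph{Step 1: Trimming.}
Root $T$ at any point. Let $K$ be the subtree consisting of the root and all points that have a descendant at $T$-distance at least $4$. Every point of $T$ is within $T$-distance $4$ of $K$. Let $W=w(T)-w(K)$ be the weight removed.

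Cutting $K$ at the root and at its points of degree at least $3$ splits it into paths, which we call \emph{branches}. A point of a branch is \emph{deep} if its $T$-distance from each end of the branch exceeds $4$. Let $Y$ be the set of deep points.

\begin{claim}\label{clm:trim}
$w(T\setminus Y)\le5W$.
\end{claim}
\begin{proof}
Let $m$ be the number of leaves of $K$ other than the root. A path of length $4$ was removed below each of them, and these paths are disjoint, so $4m\le W$. Each branch is determined by its lower end, which is one of these $m$ leaves or one of at most $m$ points of degree at least $3$. So there are at most $2m$ branches. The non-deep part of each has length at most $8$. Hence $w(T\setminus Y)\le W+16m\le5W$.
\end{proof}

For $u\in P$, let $B(u)$ be the set of points of $T$ within distance $2\delta$ of $u$ in $G_\delta$. Call an edge $uv\in F$ \emph{anchored} if both $B(u)$ and $B(v)$ contain a deep point.

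\begin{claim}\label{clm:loose}
At most $5DW/\delta$ edges of $F$ are not anchored.
\end{claim}
\begin{proof}
Write each such edge as $uv$ with $B(u)\subseteq T\setminus Y$. There are points $x,y\in T$ within distance $\delta$ in $G_\delta$ of $u,v$, respectively. The path from $x$ to $y$ in $T$ has length at least $1-2\delta\ge\delta$, and its initial part of length $\delta$ lies in $B(u)$. So $w(B(u))\ge\delta$. By (P2), these sets, one for each edge, cover no point more than $D$ times. Their number is therefore at most $D\,w(T\setminus Y)/\delta$, and Claim~\ref{clm:trim} applies.
\end{proof}

\paragraph{Step 2: Selecting edges.}
For each anchored edge $e=uv$, fix deep points $a\in B(u)$ and $b\in B(v)$, its \emph{anchors}. Define its \emph{gain} by
\[
g(e)\ =\ \min\{d_T(a,b),\,4\}-(|e|+4\delta).
\]
If $d_T(a,b)\ge4$, then $g(e)>2-4\delta>1$. Otherwise, (P1) for the walk $u\to a\to b\to v$ in $G_\delta$ gives $d_T(a,b)+4\delta\ge|e|+50\delta$. In both cases $g(e)\ge\delta$.

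\begin{claim}\label{clm:count}
Let $J$ be a segment of length at most $\delta$ in a branch, and let $\gamma>0$. At most $D\gamma$ anchored edges have an anchor in $J$ and gain at most $\gamma$.
\end{claim}
\begin{proof}
Fix $x\in J$. Each edge in question has an endpoint within $3\delta$ of $x$, so (P2) settles the case $\gamma\ge1$.

Suppose $\gamma<1$. Then each edge in question has anchors $a\in J$ and $b\neq a$ with $d_T(a,b)<4$. As $a$ is deep, $b$ lies on the same branch. Identify this branch with a real interval by arc length, and consider the edges with $b>a$. Let $e=uv$ and $e'=u'v'$ be two of them, with anchors $a,b$ and $a',b'$, named so that $b\le b'$. The walk
\[
u'\to a'\to a\to u\xrightarrow{\ e\ }v\to b\to b'\to v'
\]
uses only $e$ and $G_\delta$, so it avoids $e'$. Its length is at most $|e|+(b'-b)+9\delta$, and by (P1) it is at least $|e'|+50\delta$. Therefore
\[
g(e')-g(e)\ =\ \bigl(|e|+(b'-b)-|e'|\bigr)-(a'-a)\ \ge\ 41\delta-\delta\ \ge\ \delta.
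\]
So the gains of these edges lie in $[\delta,\gamma]$ and differ pairwise by at least $\delta$, and there are at most $\gamma/\delta$ of them. The edges with $b<a$ are symmetric. The total is at most $2\gamma/\delta\le D\gamma$.
\end{proof}

The \emph{window} $I(a)$ of an anchor $a$ is the closed segment of length $8$ centered at $a$ on its branch. Since $a$ is deep, all points of $I(a)$ have degree $2$ in $K$. Two anchored edges \emph{conflict} if a window of one meets a window of the other. In particular, every anchored edge conflicts with itself.

Scan the anchored edges in nonincreasing order of gain, and select each edge that conflicts with no previously selected edge. Let $S$ be the selected set, and let $g(S)=\sum_{e\in S}g(e)$.

\begin{claim}\label{clm:anchored}
At most $34D\,g(S)/\delta$ edges of $F$ are anchored.
\end{claim}
\begin{proof}
Every anchored edge conflicts with some $e\in S$ of equal or larger gain; charge it to $e$. An edge charged to $e$ has an anchor that lies within distance $8$ of an anchor of $e$, on the same branch. These positions are covered by at most $2\lceil16/\delta\rceil\le34/\delta$ segments of length at most $\delta$. By Claim~\ref{clm:count}, each segment accounts for at most $D\,g(e)$ of the edges charged to $e$.
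\end{proof}

\paragraph{Step 3: Exchanging.}
It remains to collect the gains of the selected edges.

\begin{claim}\label{clm:exchange}
There is a $9$-backbone $T'$ with $w(T')\le w(K)-g(S)$.
\end{claim}
\begin{proof}
Start from the tree $K$ and process the edges $e\in S$ in any order. Let $a,b$ be the anchors of $e$. Let $Q$ be the initial part, of length $\min\{d_T(a,b),4\}$, of the path from $a$ to $b$ in the current tree. Add an artificial edge of length $|e|+4\delta$ between $a$ and $b$, and delete the interior of $Q$.

We check by induction that $Q$ exists, that $Q\subseteq I(a)$, and that the result is a tree. Earlier exchanges attached edges and deleted segments only in their own windows, which are disjoint from $I(a)\cup I(b)$. So all points of $I(a)\cup I(b)$ are still present and still have degree $2$. If $d_T(a,b)\le4$, the current path from $a$ to $b$ is the segment of $I(a)$ between them, and $Q$ is this segment. Otherwise the path begins with one of the two halves of $I(a)$, and $Q$ is that half. In both cases $Q$ lies on the cycle closed by the new edge, and its interior points have degree $2$. Deleting them leaves a tree, whose weight has dropped by $g(e)$.

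The anchor $a$ survives this exchange and all later ones, and every point of $Q$ is within $T$-distance $4$ of $a$. So at the end, every point of $P$ is within distance $\delta+4+4<9$ in $G_\delta$ of a surviving point of $K$. Mark one such point for each point of $P$.

Finally, replace the artificial edge of each $e=uv\in S$ by the walk $a\to u\to v\to b$ through $e$. This walk lies in $G_9$ and has length at most $|e|+4\delta$. We obtain a connected subgraph of $G_9$ of weight at most $w(K)-g(S)$. Subdivide it at the marked points, and let $T'$ be a spanning tree of the result.
\end{proof}

By Claim~\ref{clm:exchange}, $w(T)-w(T')\ge W+g(S)$. Claims~\ref{clm:loose} and~\ref{clm:anchored} now give
\[
w(F)\ \le\ 2|F|\ \le\ \frac{2D}{\delta}\bigl(5W+34\,g(S)\bigr)\ \le\ \frac{3400D}{\eps}\bigl(w(T)-w(T')\bigr).
\]
This proves Lemma~\ref{lm:short}, and with it Theorem~\ref{thm:ub}. \qed

\end{document}
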